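# Trigonometry in any rank: the basic identity and the existence of triangles in symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group equation which governs triangles in the nine Cayley–Klein planes is extended to nine geometries of arbitrary rank $p$ over $\mathbb R$, $\mathbb C$ or $\mathbb H$. We then determine, in every riemannian symmetric space, the sides for which the corresponding equation can be solved. In a compact simply connected space $U/K$ they form a convex polytope, which is a linear section of the polytope describing products of conjugacy classes in $U$. For grassmannians we compare this polytope with its flat limit. The principal angles between three $p$-planes in $\mathbb F^n$ are restricted only by the Horn inequalities for singular values, and by the bound $\pi/2$, if and only if $n\ge 3p$. This settles a conjecture of Neretin for grassmannians and gives its exact range of validity.

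## Contents

1. Introduction
2. Cayley–Klein geometries of rank $p$
3. The basic trigonometric identity
4. Existence conditions in compact symmetric spaces
5. Curvature independence in grassmannians
6. Concluding remarks

## 1. Introduction

Herranz, Ortega and Santander [1] showed that the trigonometry of the nine Cayley–Klein (CK) planes follows from one equation in the group of motions:
$$e^{-aP}e^{CJ}e^{bP}e^{-AJ}e^{cP}e^{BJ}=1. \tag{1.1}$$
From it they derived the cosine, sine and dual cosine laws, and the conditions under which a triangle exists. When the metric is definite and the sides are shorter than a quadrant, the conditions on the sides do not involve the curvature. They proposed grassmannians of higher rank as the next objective, and arbitrary symmetric spaces as the final one.

Our first aim is to extend (1.1) to every rank while keeping the nine geometries and their duality. This is elementary. Our second and main aim is to decide when the extended equation can be solved. In higher rank a side is a vector, and the existence conditions form a large system of inequalities.

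Laws of trigonometry are known for two-point homogeneous spaces [2, 3], for the complex CK planes [4], for $SU(3)$ [5] and for symmetric spaces of noncompact type [6]. Kapovich, Leeb and Millson [7] found the existence conditions in noncompact type. They proved that these coincide with the conditions in the flat limit, which had been obtained by O'Shea and Sjamaar [8].

In compact type the problem was solved for group manifolds by Agnihotri–Woodward [9], Belkale [10] and Teleman–Woodward [11]. It was solved for $U(n)/O(n)$ by Falbel and Wentworth [12]. Schaffhauser [13] treated all involutions of maximal rank, and conjectured a real convexity theorem for arbitrary involutions. Pawlowski [14] has recently studied the related question of when a product $KxKyK$ fills the group. For grassmannians, Neretin [15] proved necessary conditions of Lidskii type, and conjectured that the complete triangle inequalities are those of Horn and Klyachko.

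We obtain three results. First, (1.1) holds in every rank, for any curvature and signature labels, with matrices as sides and angles (Theorem 1). Second, the existence conditions are determined for every compact symmetric space, with no hypothesis on the involution (Theorem 2). Third, in the grassmannian of $p$-planes in $\mathbb F^n$ they reduce to the flat ones exactly when $n\ge3p$ (Theorem 3). The value $n=3p$ is the one which occurs in the CK geometries of rank $p$, so the curvature independence found in [1] persists in all ranks (Theorem 4). To our knowledge Theorems 2 and 3 are new.

Section 2 describes the geometries, and Section 3 derives the identity and its laws. Section 4 solves the existence problem, and Section 5 makes the comparison with the flat limit. Section 6 indicates what remains open.

## 2. Cayley–Klein geometries of rank $p$

### 2.1. The nine geometries

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, let $p\geq1$, and let $\kappa_1,\kappa_2$ be real labels. For a $p\times p$ matrix $x$ over $\mathbb F$ put
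$$P(x)=\begin{pmatrix}0&-\kappa_1x^*&0\\ x&0&0\\0&0&0\end{pmatrix},\qquad J(x)=\begin{pmatrix}0&0&0\\0&0&-\kappa_2x^*\\0&x&0\end{pmatrix}. \tag{2.1}$$
Let $M$ be the group of matrices $m=\operatorname{diag}(u_0,u_1,u_2)$ with unitary $p\times p$ blocks. Then
$$mP(x)m^{-1}=P(u_1xu_0^*),\qquad mJ(x)m^{-1}=J(u_2xu_1^*). \tag{2.2}$$
The group of motions $G$ is generated by $M$ and all $e^{P(x)}$, $e^{J(x)}$. The sets
$$H_{(1)}=\{e^{J(x)}m\},\qquad H_{(2)}=\{e^{P(x)}m\} \tag{2.3}$$
are subgroups. This is the Cartan decomposition when the relevant label is non-zero, and is immediate when it vanishes. Their intersection is $M$. *Points*, *lines* and *flags* are the elements of $G/H_{(1)}$, $G/H_{(2)}$ and $G/M$. The signs of the labels give nine geometries for each $p$ and $\mathbb F$.

For $\kappa_2>0$ the space of points is the grassmannian $\mathrm{Gr}_p(\mathbb F^{3p})$ if $\kappa_1>0$, the flat space of $2p\times p$ matrices if $\kappa_1=0$, and the noncompact dual of the grassmannian if $\kappa_1<0$. Any two points can be moved to the origin $o$ and $e^{P(x)}o$, where $x$ is diagonal with entries $x_1\ge\dots\ge x_p\ge0$. If $\kappa_1>0$ we require $x_1$ to be at most a *quadrant*, $\pi/(2\sqrt{\kappa_1})$. These entries are unique and form the *vector distance* between the points. For $\kappa_1=1$ they are the principal angles.

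### 2.2. Duality and trigonometric functions

Let $w$ be the block permutation matrix which reverses the three blocks. The involution $\mathcal D(g)=w(g^*)^{-1}w$ preserves $M$ and acts on the generators by
$$P(x)\mapsto-J(x^*),\qquad J(x)\mapsto -P(x^*),\qquad \kappa_1\leftrightarrow\kappa_2. \tag{2.4}$$
It therefore exchanges points with lines.

The labelled cosine and sine of a matrix are
$$C_\kappa(x)=\sum_{l\ge0}\frac{(-\kappa x^*x)^l}{(2l)!},\qquad S_\kappa(x)=x\sum_{l\ge0}\frac{(-\kappa x^*x)^l}{(2l+1)!}.$$
The non-trivial $2p\times2p$ blocks of $e^{P(x)}$ and $e^{J(x)}$ are
$$\begin{pmatrix}C_\kappa(x)&-\kappa S_\kappa(x)^*\\ S_\kappa(x)&C_\kappa(x^*)\end{pmatrix}, \tag{2.5}$$
with $\kappa=\kappa_1$ and $\kappa=\kappa_2$ respectively. We write $\sigma(x)$ for the decreasing list of singular values of $x$.

## 3. The basic trigonometric identity

### 3.1. Triangular loops

A *triangular loop* is a sequence of flags $f_0,f_1,\dots,f_6=f_0$ in which $f_{j-1}$ and $f_j$ share their line for odd $j$ and their point for even $j$. Write $f_0=g_0M$. By (2.3) we can choose successively
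$$g_1=g_0e^{-P(a)},\quad g_2=g_1e^{J(C)},\quad\dots,\quad g_6=g_5e^{J(B)}$$
with $f_j=g_jM$. The loop closes precisely when $g_6\in g_0M$. This gives the following extension of Theorem 1 of [1].

**Theorem 1.** *In each of the nine geometries of rank $p$ over $\mathbb F$, every triangular loop has $p\times p$ sides $a,b,c$ and angles $A,B,C$ satisfying*
$$e^{-P(a)}e^{J(C)}e^{P(b)}e^{-J(A)}e^{P(c)}e^{J(B)}=\operatorname{diag}(u_0,u_1,u_2)\in M. \tag{3.1}$$
*Conversely, every solution comes from a loop, which is unique up to a motion. Any solution obeys the cosine, dual cosine and sine laws*
$$\begin{aligned}
u_0C_{\kappa_1}(c)&=C_{\kappa_1}(a)C_{\kappa_1}(b)+\kappa_1S_{\kappa_1}(a)^*C_{\kappa_2}(C)S_{\kappa_1}(b),\\
u_2^*C_{\kappa_2}(C^*)&=C_{\kappa_2}(B^*)C_{\kappa_2}(A^*)+\kappa_2S_{\kappa_2}(B)C_{\kappa_1}(c^*)S_{\kappa_2}(A)^*,\\
S_{\kappa_2}(C)S_{\kappa_1}(b)&=u_2S_{\kappa_2}(B)S_{\kappa_1}(c),\\
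S_{\kappa_2}(C)S_{\kappa_1}(a)&=S_{\kappa_2}(A)S_{\kappa_1}(c)u_0^*.
\end{aligned}\tag{3.2}$$

*Proof.* The identity has just been derived. Conversely, the partial products of a solution define a loop, and any loop with these matrices is its image under $g_0$.

Write (3.1) as $e^{-P(a)}e^{J(C)}e^{P(b)}=m\,e^{-J(B)}e^{-P(c)}e^{J(A)}$ and use (2.5). The upper left, lower right and lower left blocks give the first three laws. The lower left block of the inverse equation gives the fourth. ∎

For $p=1$, $\mathbb F=\mathbb R$ and $m=1$ these are (1.1) and the laws of [1]. For $p=1$ and $\mathbb F=\mathbb C$, the factor $m$ plays the part of the phases introduced in [4].

### 3.2. The identity in a compact symmetric space

Every compact simply connected symmetric space is of the form $X=U/K$, where $U$ is compact and simply connected and $K$ is the fixed group of an involution $\theta$. Let $\mathfrak a$ be a maximal abelian subspace of the $(-1)$-eigenspace of $\theta$ in the Lie algebra $\mathfrak u$. Let $\mathfrak t\supset\mathfrak a$ be a $\theta$-stable Cartan subalgebra.

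We normalize the roots so that $\operatorname{Ad}e^\eta$ has eigenvalues $e^{i\lambda(\eta)}$, and order them lexicographically with $\mathfrak a$ first. Put
$$\mathfrak A_U=\{\eta\in\mathfrak t:\ 0\le\lambda(\eta)\le2\pi\ \text{ for all }\lambda>0\},\qquad \mathfrak A=\{\xi\in\mathfrak a:\ 2\xi\in\mathfrak A_U\}.$$
The alcove $\mathfrak A_U$ parametrizes the conjugacy classes of $U$. Every ordered pair of points of $X$ is congruent to $(o,e^\xi o)$ for a unique $\xi\in\mathfrak A$ [16, Ch. VII, §§7–8]. This $\xi$ is the *side* determined by the pair.

Choosing frames successively, as above, shows that a triangle with sides $\xi_1,\xi_2,\xi_3$ exists if and only if the equation
$$e^{\xi_1}k_1e^{\xi_2}k_2e^{\xi_3}k_3=1 \tag{3.3}$$
has a solution with *angles* $k_i\in K$. This form of the closing relation is standard (compare [6]). We denote the set of such triples by $\mathcal T(X)\subset\mathfrak A^3$. It is closed, because $K$ is compact.

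## 4. Existence conditions in compact symmetric spaces

### 4.1. Three known results

**(T)** Let $\Delta_U$ be the set of triples $(\eta_i)\in\mathfrak A_U^3$ for which some conjugates of $e^{\eta_1},e^{\eta_2},e^{\eta_3}$ have product $1$. The order of the factors is immaterial. For simple $U$, Teleman and Woodward [11, Theorem 1.1] proved that $\Delta_U$ is cut out by the inequalities
$$\sum_{i=1}^3(w_i\omega_Q)(\eta_i)\le2\pi d\qquad\text{whenever } n_d(w_1,w_2,w_3)=1. \tag{4.1}$$
Here $Q$ is a maximal parabolic subgroup of $U_{\mathbb C}$, $\omega_Q$ is its fundamental weight, and the $w_i$ lie in the Weyl group. The Gromov–Witten invariant $n_d$ counts the maps $\mathbb CP^1\to U_{\mathbb C}/Q$ of degree $d$ which send three fixed points into general translates of the Schubert varieties $\overline{Bw_iQ/Q}$, where $B\subset Q$ is the Borel subgroup. For general $U$ one takes the product over the simple factors.

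**(F)** A holomorphic vector bundle $E$ on a compact Riemann surface is semistable if and only if $H^0(E\otimes\mathcal F)=H^1(E\otimes\mathcal F)=0$ for some non-zero vector bundle $\mathcal F$ (Faltings [17]).

**(Y)** On a closed surface, and for a compact structure group, the Yang–Mills flow $\partial_t\nabla=-d_\nabla^*F_\nabla$ has a unique smooth solution for all $t\ge0$ from any smooth initial connection. On a hermitian vector bundle whose initial holomorphic structure is semistable of degree zero, $\|F_{\nabla_t}\|_{L^2}\to0$ (Donaldson [18], Daskalopoulos [19], Råde [20]).

### 4.2. A bundle which carries the sides

Fix $\xi_i\in\mathfrak A$ and $N\ge4$ with $e^{2N\xi_i}=1$. Indices are taken modulo 3. Let $D$ be a triangle in the hyperbolic plane $\mathbf H^2$ with all angles $\pi/N$. Its edge $\ell_i$ runs from the vertex $v_{i-1}$ to the vertex $v_i$.

The reflections $r_i$ in the edges generate a discrete group $\Gamma$. The orientation preserving subgroup $\Gamma_0$ is generated by the rotations $t_i=r_{i+1}r_i$, with relations $t_i^N=t_3t_2t_1=1$. By Selberg's lemma, $\Gamma_0$ contains a torsion-free subgroup $\Pi$ which is normal and of finite index in $\Gamma$. The quotient $\Sigma=\mathbf H^2/\Pi$ is a compact Riemann surface.

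Let $\widehat U=U\rtimes\{1,\theta\}$. Choose smooth paths $s_i:\ell_i\to\widehat U$ of $U$-conjugates of $\theta$, constant near their ends, with
$$s_i(v_{i-1})=e^{\xi_{i-1}}\theta e^{-\xi_{i-1}},\qquad s_i(v_i)=\theta. \tag{4.2}$$
Then $s_{i+1}(v_i)s_i(v_i)=e^{2\xi_i}$, so the two involutions at $v_i$ satisfy the relations of its dihedral stabilizer. Hence the identifications
$$(\gamma r_i,y,u)\sim(\gamma,y,s_i(y)u),\qquad y\in\ell_i,$$
turn $\Gamma\times D\times\widehat U$ into a $\Gamma$-equivariant principal $\widehat U$-bundle $\widehat{\mathcal B}$ over $\mathbf H^2$. Its smooth structure is given by the following product charts. Near $\ell_i$, the reflection $r_i$ acts on the fibre by $s_i$, extended constantly in the normal direction. Near $v_i$, the dihedral group acts on the fibre by constants.

The triples for which $\gamma\in\Gamma_0$ exactly when $u\in U$ form a $\Gamma_0$-equivariant $U$-bundle $\mathcal B\subset\widehat{\mathcal B}$. Connections on $\mathcal B$ are the same as connections on $\widehat{\mathcal B}$. The rotation $t_i$ acts on the fibre over $v_i$ by $e^{2\xi_i}$.

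**Lemma 1.** *If $(2\xi_1,2\xi_2,2\xi_3)\in\Delta_U$, there are $\Gamma$-invariant connections on $\widehat{\mathcal B}$ whose curvature has arbitrarily small $L^2$ norm on $D$.*

*Proof.* We first find a flat $\Gamma_0$-invariant connection. Choose $g_i$ conjugate to $e^{2\xi_i}$ with $g_3g_2g_1=1$. Then $t_i\mapsto g_i$ is a representation of $\Gamma_0$, and it makes $\mathbf H^2\times U$ a flat equivariant bundle.

This bundle is equivariantly isomorphic to $\mathcal B$ over small discs around the vertices and their translates, since the isotropy actions are conjugate. Outside these discs $\Gamma_0$ acts freely. Extending the isomorphism therefore means extending a section of a bundle with fibre $U$ from the boundary of a compact surface to its interior. There is no obstruction, because $U$ is connected and simply connected. So $\mathcal B$ has a flat $\Gamma_0$-invariant connection $\nabla'$.

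We next make the connection symmetric while keeping it semistable. The non-trivial element $r$ of $\Gamma/\Gamma_0$ acts as an affine involution on the $\Gamma_0$-invariant connections. Write $\nabla'=\nabla^0+\phi$ with $r\nabla^0=\nabla^0$ and $r\phi=-\phi$. Since $r$ reverses orientation, it anticommutes with the Hodge star. Hence $*\phi$ is $\Gamma$-invariant, and so is $\nabla^0+x*\phi$ for every real $x$.

Let $E$ be the complexified adjoint bundle on $\Sigma$, which has degree zero. Consider its holomorphic structures
$$\bar\partial_z=\bar\partial_{\nabla^0}+z\,\phi^{0,1},\qquad z\in\mathbb C.$$
At $z=1$ the structure comes from the flat unitary connection $\nabla'$, so it is semistable. By (F), $\bar\partial_1$ is invertible on $E\otimes\mathcal F$ for some $\mathcal F$. Between the usual Sobolev spaces, $\bar\partial_z-\bar\partial_1$ is compact and depends holomorphically on $z$. By the analytic Fredholm theorem, $\bar\partial_z$ is invertible on $E\otimes\mathcal F$ for all $z$ outside a discrete set. By (F) again, it is semistable for those $z$.

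Now $(*\phi)^{0,1}=i\phi^{0,1}$, so the connection $\nabla^0+x*\phi$ corresponds to $z=ix$. For a suitable real $x$ it is thus both $\Gamma$-invariant and semistable.

Finally, start the Yang–Mills flow on $\Sigma$ at this connection. The flow commutes with bundle automorphisms covering isometries of either orientation. By uniqueness, the solution stays $\Gamma$-invariant. It induces the Yang–Mills flow on $E$, and the adjoint representation of $\mathfrak u$ is faithful. Its curvature therefore tends to zero in $L^2$ by (Y). ∎

### 4.3. The existence theorem

The angles of the triangle can now be recovered as parallel transports along the edges of $D$.

**Theorem 2.** *Let $X=U/K$ be any compact simply connected symmetric space. The identity (3.3) can be solved with sides $\xi_1,\xi_2,\xi_3\in\mathfrak A$ if and only if*
$$(2\xi_1,2\xi_2,2\xi_3)\in\Delta_U. \tag{4.3}$$
*Thus $\mathcal T(X)$ is a convex polytope, cut out in $\mathfrak A^3$ by the inequalities (4.1) with $\eta_i=2\xi_i$.*

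*Proof.* To a point $x=go$ attach the involution $\theta_x=g\theta g^{-1}\in\widehat U$. If the pair $(x,y)$ has side $\xi$, then $\theta_y\theta_x$ is conjugate in $U$ to $e^{2\xi}$. For a triangle $x_0,x_1,x_2$, the relation
$$(\theta_{x_0}\theta_{x_2})(\theta_{x_2}\theta_{x_1})(\theta_{x_1}\theta_{x_0})=1$$
proves (4.3).

For the converse, note that $\mathfrak a$ is a rational subspace of $\mathfrak t$, because $\theta$ preserves the kernel of the exponential. The polytope (4.3) is therefore rational, and its points with all $e^{2\xi_i}$ of finite order are dense in it. Since $\mathcal T(X)$ is closed, it suffices to treat those points.

Take a connection given by Lemma 1, and use the defining trivialization over $D$. Let $h_i\in U$ be the parallel transport along $\ell_i$. The reflection $r_i$ fixes this edge and acts on its fibres by $s_i$. Invariance of the connection gives $h_is_i(v_{i-1})=s_i(v_i)h_i$. By (4.2), the element $q_i=h_ie^{\xi_{i-1}}$ commutes with $\theta$, so it lies in $K$. The holonomy around $D$ is
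$$h_3h_2h_1=q_3e^{-\xi_2}q_2e^{-\xi_1}q_1e^{-\xi_3}. \tag{4.4}$$

In a bi-invariant metric, the distance from the holonomy around a disc to $1$ is at most the integral of $|F_\nabla|$ over the disc. By Lemma 1 this can be made arbitrarily small. Since $K^3$ is compact, the right side of (4.4) equals $1$ for some $q_i\in K$. Inverting and permuting the factors cyclically gives (3.3). ∎

Together with [7], this answers the existence question in every riemannian symmetric space. A simply connected one is a product of a euclidean factor, a factor of noncompact type and a compact factor, and each is treated separately. In a space which is not simply connected, lift two sides to the universal cover. A triangle exists precisely when the lifted path can be closed by some lift of the third side.

### 4.4. Complex grassmannians

For $\mathrm{Gr}_p(\mathbb C^n)$ with $n\geq 2p$, a side is a list of principal angles $\pi/2\ge\alpha_1\ge\dots\ge\alpha_p\ge0$. Put
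$$\hat\alpha=(\alpha_1,\dots,\alpha_p,0,\dots,0,-\alpha_p,\dots,-\alpha_1)\in\mathbb R^n.$$
To an index set $I=\{i_1<\dots<i_r\}$ attach the Schubert variety $\{V:\dim (V\cap\mathbb C^{i_s})\ge s\text{ for all }s\}$ in $\mathrm{Gr}_r(\mathbb C^n)$. By Theorem 2, a triangle with sides $\alpha,\beta,\gamma$ exists if and only if
$$\sum_{i\in I}\hat\alpha_i+\sum_{j\in J}\hat\beta_j+\sum_{l\in L}\hat\gamma_l\le\pi d\qquad\text{whenever }n_d(I,J,L)=1. \tag{4.5}$$
The inequalities with $d>0$ are the effect of curvature. For example, exactly one line meets three general lines in $\mathbb CP^4$. This gives $\alpha_2+\beta_2+\gamma_2\le\pi$ in $\mathrm{Gr}_2(\mathbb C^5)$. We show next that all such inequalities become redundant when $n\ge3p$.

## 5. Curvature independence in grassmannians

### 5.1. The flat conditions

Define the *Horn cone*
$$\mathcal H_p=\{(\sigma(X_1),\sigma(X_2),\sigma(X_3)):\ X_i\text{ real }2p\times p\text{ matrices},\ X_1+X_2+X_3=0\}.$$
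This polyhedral cone is described by the Horn inequalities for the spectra $\hat\alpha,\hat\beta,\hat\gamma$ [8].

By [7, Theorems 1.1 and 1.2], the possible sides of triangles are the same in a symmetric space of noncompact type and in its flat limit, and they depend only on the Weyl group. Hence $\mathcal H_p$ is also obtained from $q\times p$ matrices over any $\mathbb F$, for any $q>p$. It is also the set of sides in the corresponding noncompact grassmannian.

We read Neretin's conjecture, for grassmannians, as saying that the triples of principal angles are the points of $\mathcal H_p$ with entries at most $\pi/2$. The difficult direction is to construct a triangle from such a point. We do this in a large real grassmannian.

### 5.2. Weighted bundles

Fix $(\alpha^1,\alpha^2,\alpha^3)\in\mathcal H_p$ with all entries less than $\pi/2$, and fix an odd $n>6p$. Take matrices $X_i$ as above, and add zero rows to make them $(n-p)\times p$. The hermitian matrices
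$$Y_i=\frac{\sqrt{-1}}{\pi}\begin{pmatrix}0&-X_i^T\\X_i&0\end{pmatrix}$$
belong to $\mathfrak{so}(n,\mathbb C)$ and have sum zero. Their eigenvalues are $\pm\alpha^i_j/\pi$ and $0$.

For $g_i\in SO(n,\mathbb C)$, define the *weight* $w_i(v)$ of a non-zero $v\in\mathbb C^n$ as the largest $t$ such that $g_i^{-1}v$ lies in the sum of the eigenspaces of $Y_i$ with eigenvalue at least $t$. Put $w_i(0)=+\infty$. As $g_i$ varies, the filtrations $\{w_i\ge t\}$ form an irreducible flag variety. For non-zero vectors, and the standard symmetric bilinear form, we have
$$|w_i(v)|<\tfrac12,\qquad\qquad \langle v,v'\rangle=0\quad\text{if } w_i(v)+w_i(v')>0. \tag{5.1}$$
Subspaces and their quotients inherit the filtrations. For such a space $S$, let $w_i(S)$ be the sum of the weights of a basis adapted to the filtration. This number is additive in exact sequences.

Let $\mathcal E$ be the trivial bundle with fibre $\mathbb C^n$ over $\mathbb CP^1$, and fix three distinct points $z_i$. The *parabolic degree* of a subbundle $V$, or of a quotient of one, is
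$$\operatorname{pdeg}V=\deg V+\sum_{i=1}^3 w_i(V_{z_i}).$$
Call a non-zero subbundle *positive* if all its non-zero quotient bundles have positive parabolic degree.

**Lemma 2.** *Let $V$ be positive, and let $b$ be a holomorphic symmetric bilinear form on $V$. Suppose that, at each $z_i$, $b(v,v')=0$ whenever $w_i(v)+w_i(v')>0$. Then $b=0$.*

*Proof.* Otherwise $b$ descends to a generically non-degenerate form on a non-zero quotient bundle $W$ of $V$. Its determinant is a non-zero section of $(\det W)^{-2}$.

Near $z_i$ choose a frame of $W$ adapted at $z_i$, with weights $y_j$. If $y_j+y_l>0$, the $(j,l)$ entry of $b$ vanishes at $z_i$, and $y_j+y_l<1$ by (5.1). So every entry vanishes to order at least $y_j+y_l$. The determinant then vanishes to order at least $2w_i(W_{z_i})$. Summing over $i$ gives $-2\deg W\ge2\sum_iw_i(W_{z_i})$, that is, $\operatorname{pdeg}W\le0$. This contradicts positivity. ∎

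### 5.3. Comparing symmetric and alternating forms

**Lemma 3.** *For general $g_1,g_2,g_3$, every subbundle of $\mathcal E$ has parabolic degree at most zero.*

*Proof.* Three properties hold for general $g_i$.

(a) *Every subspace $S\subset\mathbb C^n$ satisfies $\sum_iw_i(S)\le0$.* This is a Zariski open condition, since $w_i(S)$ is upper semicontinuous and grassmannians are projective. It holds when all $g_i=1$. Indeed, an orthonormal adapted basis shows that $w_i(S)$ is at most the trace of the compression of $Y_i$ to $S$, and these three traces add up to zero.

(b) *The three subspaces $Z_i=\{w_i>0\}$ are linearly independent.* This condition is also open. It can be met because the $Z_i$ are isotropic of dimension at most $p$, and $\mathbb C^n$ has isotropic subspaces of dimension $3p$.

(c) Let $OG_k$ be the variety of isotropic $k$-planes. Isotropic subbundles of rank $k$ and degree $-d$ are maps $\mathbb CP^1\to OG_k$. They form a smooth variety, because $OG_k$ is homogeneous. *For all $k$ and all $d<3k/2$, evaluation at $(z_1,z_2,z_3)$ is transverse to every product of orbits of the stabilizers of the three filtrations.* There are finitely many such orbits, so this follows from Kleiman's theorem [21].

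Suppose now that some subbundle has positive parabolic degree. Choose $V$ maximizing $\operatorname{pdeg}V/\operatorname{rank}V$. The maximum is attained, since subbundles of $\mathcal E$ have degree at most zero and the weights take finitely many values. By additivity $V$ is positive. By Lemma 2 and (5.1) it is isotropic.

Let $V$ have rank $k$ and degree $-d$, so that $0\le d<3k/2$. Its dual is generated by global sections, so $V^*=\bigoplus_j\mathcal O(d_j)$ with $d_j\ge0$ and $\sum_j d_j=d$. Therefore
$$h^0(V^*)=k+d,\qquad h^0(S^2V^*)-h^0(\Lambda^2V^*)=\sum_j(2d_j+1)=k+2d. \tag{5.2}$$

At each $z_i$ choose an adapted basis $(e_j)$ of $V_{z_i}$, with weights $y_j$. Let $N_i$ be the number of pairs $j<l$ with $y_j+y_l>0$. Let $\nu_i$ be the number of indices with $y_j>0$, so that $\nu_i=\dim(V_{z_i}\cap Z_i)$. We bound the three dimensions in (5.2) in turn.

*Symmetric forms.* By Lemma 2, a section $b$ of $S^2V^*$ is determined by the values $b(e_j,e_l)$ at the three points, taken over $j\le l$ with $y_j+y_l>0$. Hence
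$$h^0(S^2V^*)\le\sum_i(N_i+\nu_i). \tag{5.3}$$

*Alternating forms.* A tangent vector to $OG_k$ at $S$ is a map $\varphi:S\to\mathbb C^n/S$ for which $\langle\varphi v,v'\rangle$ is alternating. Every alternating form on $S$ arises in this way. At $S=V_{z_i}$, evaluating this form on the $N_i$ pairs gives a surjection of the tangent space onto $\mathbb C^{N_i}$.

A vector tangent to the orbit of the stabilizer is induced by an endomorphism which preserves the filtration. By (5.1), it lies in the kernel of this surjection. By (c), the infinitesimal deformations of $V$ therefore surject onto $\bigoplus_i\mathbb C^{N_i}$. This map factors through $H^0(\Lambda^2V^*)$, so
$$h^0(\Lambda^2V^*)\ge\sum_iN_i. \tag{5.4}$$

*Linear forms.* Let $S\subset\mathbb C^n$ be the span of all the fibres of $V$. Restriction embeds $S^*$ in $H^0(V^*)$. Moreover $S$ contains the three subspaces $V_{z_i}\cap Z_i$, which are independent by (b). Hence
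$$\sum_i\nu_i\le\dim S\le h^0(V^*). \tag{5.5}$$

Combining (5.2)–(5.5) gives
$$k+2d\le\sum_i\nu_i\le k+d.$$
Thus $d=0$, and $V$ is a constant subbundle of positive parabolic degree. This contradicts (a). ∎

### 5.4. The exact range of curvature independence

**Theorem 3.** *Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$ and $n\ge2p$. The principal angles of any triangle in $\mathrm{Gr}_p(\mathbb F^n)$ lie in $\mathcal H_p\cap[0,\pi/2]^{3p}$. Every point of this set occurs if and only if $n\ge3p$.*

*Proof.* *Necessity of the flat conditions.* Extending scalars and adding dimensions preserves principal angles, so we may work in $X=\mathrm{Gr}_p(\mathbb H^n)$ with $n\geq3p$. This space is simply connected. By Theorem 2, $\mathcal T(X)$ is convex, and it contains $0$. So if $(\alpha,\beta,\gamma)$ occurs, then $t(\alpha,\beta,\gamma)$ occurs for every $0<t\le1$.

Place a triangle with these sides at $o$, $\exp_o(tZ)$, $\exp_o(tZ')$. Here the tangent vectors $Z,Z'$ are $(n-p)\times p$ matrices depending on $t$, with $\sigma(Z)=\alpha$ and $\sigma(Z')=\gamma$. The Campbell–Hausdorff formula gives $\sigma(Z'-Z)=\beta+O(t)$. Along a subsequence, as $t\to0$, we obtain a flat triangle with sides $\alpha,\beta,\gamma$. By Section 5.1 this triple lies in $\mathcal H_p$.

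*Sufficiency for $n\ge3p$.* The set of sides is closed and $\mathcal H_p$ is a cone, so we may assume that all entries of $(\alpha^1,\alpha^2,\alpha^3)$ are less than $\pi/2$. Take an odd $n'>6p$. Let $U=\mathrm{Spin}(n')$, with the involution which defines the grassmannian of oriented $p$-planes. Let $\xi_i\in\mathfrak A$ have coordinates $\alpha^i$.

The varieties $U_{\mathbb C}/Q$ in (4.1) are the $OG_k$. Suppose $n_d(w_1,w_2,w_3)=1$. For general filtrations there is then an isotropic subbundle $V$ whose three fibres lie in the prescribed Schubert varieties. These incidences give
$$\operatorname{pdeg}V\ \ge\ \varepsilon\Big(\frac1{2\pi}\sum_i(w_i\omega_Q)(2\xi_i)-d\Big),$$
where $\varepsilon=1$, except that $\varepsilon=2$ for the spinor weight. By Lemma 3, applied in dimension $n'$, the left side is at most zero. Hence all the inequalities (4.1) hold, and Theorem 2 gives a solution of (3.3).

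Projecting this solution to $SO(n')$ gives three real $p$-planes with the prescribed principal angles. They span at most $3p$ dimensions, so they can be placed in $\mathbb R^{3p}\subset\mathbb F^n$.

*Failure for $n<3p$.* Take three vectors of length $\pi/2$ in $\mathbb R^2$ with sum zero, and tensor each with the $p\times p$ identity matrix. This shows that the triple with all entries $\pi/2$ lies in $\mathcal H_p$. It describes three mutually orthogonal $p$-planes, and these require $n\ge3p$. ∎

Returning to the geometries of Section 2, we obtain the existence conditions for (3.1) in a dual pair of forms.

**Theorem 4.** *Consider the CK geometries of rank $p$ over $\mathbb F$. Prescribed singular values are required to be at most a quadrant when their label is positive.*

*(i) If $\kappa_2>0$, then for every $\kappa_1$ the identity (3.1) has a solution with prescribed $(\sigma(a),\sigma(b),\sigma(c))$ if and only if this triple lies in $\mathcal H_p$.*

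*(ii) If $\kappa_1>0$, then for every $\kappa_2$ it has a solution with prescribed $(\sigma(A),\sigma(B),\sigma(C))$ if and only if this triple lies in $\mathcal H_p$.*

*Proof.* For $\kappa_2>0$, any two points lie on a common line, by Section 2.1. Three points are therefore the vertices of a loop. By (2.2), its sides can be chosen with singular values equal to the vector distances between the points. Conversely, a solution of (3.1) gives three points with these vector distances. So (i) follows from Theorem 3, after rescaling, when $\kappa_1>0$, and from Section 5.1 when $\kappa_1\le0$.

For (ii), apply the duality (2.4) to (3.1), and move the first factor to the end by means of (2.2). The result is the identity of the dual geometry, with the singular values of sides and angles exchanged. Since $\mathcal H_p$ is symmetric in its three arguments, (ii) follows from (i). ∎

For $p=1$, part (i) is the condition $|b-c|\le a\le b+c$ found in [1].

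### 5.5. Some comments on the method

The use of a ramified cover together with the Yang–Mills flow follows Teleman and Woodward [11]. Passing to a real solution through the density of real points is in the spirit of O'Shea and Sjamaar [8], whose theorem is the flat analogue of Theorem 2. Studying a maximal destabilizing subbundle for general flags goes back to [9, 10]. Symmetric and exterior squares were used for the additive problem by Belkale and Kumar [22]. The steps specific to this paper are the reflection-symmetric bundle of Section 4.2 and the estimate which forces $d=0$ in Lemma 3.

## 6. Concluding remarks

The basic identity now holds for the nine CK geometries in every rank, and its solvability is decided in every riemannian symmetric space. In grassmannians, curvature imposes conditions beyond the flat ones and the bound $\pi/2$ exactly when $n<3p$.

Two questions remain. For indefinite signature, $\kappa_2<0$, we have the identity and its laws, and the conditions on the angles when $\kappa_1>0$, but we have not determined the conditions on the sides. Also, the system supplied by Theorem 2 is complete but in general redundant. A minimal system, expressed through the restricted roots and their multiplicities, would be of interest.
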